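\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\RT{\mathrm{RT}}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\zz{\mathbf z}

\title{A short proof that repetition thresholds\\ of rich sequences tend to two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v r\'akov\'a and Pelantov\'a proved that the repetition threshold of
sequences rich in palindromes tends to $2$ as the alphabet grows. Their main
theorem states that a certain fixed point $\uu_{2d+1}$ has a rich morphic image
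over $d+2^d$ letters whose critical exponent equals the asymptotic critical
exponent of $\uu_{2d+1}$. We give a short proof of this theorem that uses no
earlier result on $\uu_{2d+1}$. Our morphism needs only $2d+2$ letters, so the
thresholds converge to $2$ exponentially fast.
\end{abstract}

\section{Introduction}

A word of length $n$ has at most $n$ distinct non-empty palindromic
factors~\cite{DJP}. Words attaining this bound are called \emph{rich}~\cite{GJWZ},
and so are sequences all of whose factors attain it.

The \emph{exponent} of a non-empty word is its length divided by its least
period. The supremum of the exponents of the factors of a sequence $\uu$ is its
\emph{critical exponent} $E(\uu)$. Restricting the supremum to factors of length
at least $n$ and letting $n\to\infty$ gives the \emph{asymptotic critical
exponent} $E^*(\uu)$. The class $\C_k$ of rich sequences over a $k$-letter
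alphabet has the \emph{repetition threshold}
$$\RT(\C_k)=\inf\{E(\uu):\uu\in\C_k\}.$$

Pelantov\'a and Starosta~\cite{PS} showed that $\RT(\C_k)\geq2$. The exact value
was found for $k=2$ by Currie, Mol, and Rampersad~\cite{CMR}, for $k=3$ by
Currie, Mol, and Peltom\"aki~\cite{CMP}, and recently for $k=4$ by
Dvo\v r\'akov\'a, Mol, and Pelantov\'a~\cite{DMP}. It was conjectured
in~\cite{CMP} that $\RT(\C_k)\to2$. Dvo\v r\'akov\'a and Pelantov\'a~\cite{DP}
settled the conjecture with the help of the fixed point $\uu_{2d+1}$ of the
morphism
$$\varphi:\quad i\to0\,(i+1)\quad\text{for }0\leq i<2d,\qquad 2d\to0\,(2d)\,(2d),$$
which they had studied with Klouda in~\cite{DKP}.

\begin{theorem}[\cite{DP}]\label{thm:DP}
For each integer $d\geq3$, there are an alphabet $\B$ of size $d+2^d$ and a
morphism $\pi:\{0,1,\dots,2d\}^*\to\B^*$ for which $\pi(\uu_{2d+1})$ is rich and
$E(\pi(\uu_{2d+1}))=E^*(\uu_{2d+1})$.
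\end{theorem}

We prove the following statement. It contains Theorem~\ref{thm:DP}, because
$d+2^d\geq2d+2$ for $d\geq2$.

\begin{theorem}\label{thm:main}
Let $d\geq1$, let $\Lambda\in(2,3)$ be given by $\Lambda^d(\Lambda-2)=1$, and let
$\B$ be any alphabet with at least $2d+2$ letters. There is a morphism
$\pi:\{0,1,\dots,2d\}^*\to\B^*$ for which $\pi(\uu_{2d+1})$ is rich and
$$E\bigl(\pi(\uu_{2d+1})\bigr)=E^*(\uu_{2d+1})=1+\frac1{3-\Lambda}.$$
\end{theorem}

Since $3-\Lambda=1-\Lambda^{-d}$, we obtain
$$\RT(\C_{2d+2})\leq2+\frac1{\Lambda^d-1}<2+\frac1{2^d-1}.$$
Hence $\RT(\C_k)=2+O(2^{-k/2})$, whereas Theorem~\ref{thm:DP} gives $2+O(1/k)$.

\medskip
The proof in~\cite{DP}, which is the only earlier one we know of, takes
from~\cite{DKP} the richness of $\uu_{2d+1}$, the value of $E^*(\uu_{2d+1})$, and
the description of all bispecial factors and their shortest return words. It then
treats four kinds of bispecial factors, using the eigenvectors of the incidence
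matrix and the Pisot property of $\Lambda$. We need none of this. We choose $\pi$
so that $\pi(\uu_{2d+1})$ is itself fixed by a morphism, whose letter images are
palindromes of length one or three. All squares then descend from factors of
length three, richness follows by counting the central factors of $2d+2$
palindromes, and a single elementary inequality remains.

Several ingredients come from earlier work. Following maximal repetitions under
iteration of a morphism is a standard method; see Krieger~\cite{Kr}, and
Klouda~\cite{Kl} for bispecial factors. Our Lemma~\ref{lem:mismatch} is the
counterpart of the extension graphs in~\cite{DKP}. The lengths of our words
$\pi(i)$ are twice the weights chosen in~\cite{DP}. The relevance of a symmetry
exchanging letters was pointed out in~\cite{DPsym}, and morphisms of a shape
similar to $\pi$ appear for three and four letters in~\cite{DPsym,DMP}.

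\medskip
Section~\ref{sec:prelim} states the two general facts that the proof quotes. The
morphism $\pi$ is defined in Section~\ref{sec:pi}. Repetitions in
$\pi(\uu_{2d+1})$ are described in Section~\ref{sec:runs}, and its palindromes are
counted in Section~\ref{sec:rich}. Section~\ref{sec:proof} completes the proof,
and Section~\ref{sec:comments} relates $\pi$ to the morphism of~\cite{DP}.

\section{Preliminaries}\label{sec:prelim}

We write $|w|$ for the length of a word $w$ and $|w|_i$ for the number of
occurrences of the letter $i$ in $w$. A word has \emph{period} $p\geq1$ if any two
of its letters at distance $p$ are equal; a period need not be the least one. A
morphism $\psi$ is \emph{primitive} if, for some $n$, the image of every letter
under $\psi^n$ contains all letters.

\begin{theorem}[\cite{DJP}, see also \cite{GJWZ}]\label{thm:rich}
A word $w$ has at most $|w|$ distinct non-empty palindromic factors. If $w$ is
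rich, then so is every factor of $w$.
\end{theorem}

\begin{theorem}[\cite{Q}]\label{thm:freq}
Let $\uu$ be a fixed point of a primitive morphism and let $i$ be a letter. Then
$|w|_i/|w|$ converges as $|w|\to\infty$, where $w$ ranges over all factors
of~$\uu$.
\end{theorem}

A \emph{run of period $p$} in a two-sided sequence is a maximal interval of
positions, of length at least $p$ and possibly infinite, on which the sequence has
period $p$. Every interval of length at least $p$ with period $p$ lies in exactly
one run of period $p$.

From now on, $d\geq1$ is fixed and $\uu=\uu_{2d+1}$.

\section{Morphism $\pi$ and the structure of $\pi(\uu_{2d+1})$}\label{sec:pi}

Choose distinct letters $a_0,\dots,a_d,b_0,\dots,b_d$ in $\B$. The letters $a_i$
form one \emph{type} and the letters $b_i$ the other. The subscript of a letter is
its \emph{level}. We call $a=a_d$ and $b=b_d$ the \emph{top} letters.

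\begin{definition}
The morphisms $\sigma$ and $\pi$ are given by
$$\sigma:\left\{\begin{array}{ll}
a_i\to a_{i+1}\ \text{ for }i<d,\quad & a\to a\,b_0\,a,\\
b_i\to b_{i+1}\ \text{ for }i<d, & b\to b\,a_0\,b,
\end{array}\right.$$
and $\pi(i)=a\,\sigma^i(b_0)$ for $0\leq i\leq2d$. The fixed point of $\sigma$
starting with $a$ is denoted by~$\vv$.
\end{definition}

\begin{example}
For $d=2$, the images of $0,1,2,3,4$ under $\pi$ are
$$ab_0,\quad ab_1,\quad ab,\quad aba_0b,\quad aba_0ba_1ba_0b.$$
\end{example}

The morphism $\sigma$ commutes with reversal and with the exchange
$a_i\leftrightarrow b_i$. It maps a palindrome of odd length to another one, and
it moves the central letter one step along the cycle
\begin{equation}\label{eq:cycle}
a_0\to a_1\to\dots\to a_d\to b_0\to b_1\to\dots\to b_d\to a_0
\end{equation}
of length $2d+2$.

\begin{lemma}\label{lem:pi}
We have $\pi(\uu)=\vv$. The words $\pi(i)$ are pairwise distinct, and each of them
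contains $a$ only as its first letter.
\end{lemma}

\begin{proof}
We have $\sigma(\pi(i))=ab_0\,a\,\sigma^{i+1}(b_0)$. For $i<2d$, this is
$\pi(0)\pi(i+1)$. For $i=2d$, it is $\pi(0)\pi(2d)\pi(2d)$, since
$$\sigma^{2d+1}(b_0)=\sigma^d(ba_0b)=\sigma^{2d}(b_0)\,a\,\sigma^{2d}(b_0).$$
Thus $\sigma\circ\pi=\pi\circ\varphi$, and $\pi(\uu)$ is a fixed point of $\sigma$
starting with $a$. The words $\sigma^i(b_0)$, $0\leq i\leq2d$, have distinct
central letters by~\eqref{eq:cycle}. They do not contain $a$, because $a_0$ first
appears for $i=d+1$ and needs $d$ further steps to become $a$.
\end{proof}

To avoid boundary effects, we also use the two-sided fixed point
$\zz=\lim\sigma^n(b).\sigma^n(a)$. It has the same factors as $\vv$, since $ba$ is
a prefix of $\sigma^d(b_0a)$ and hence occurs in $\vv$. The equality
$\zz=\sigma(\zz)$ cuts $\zz$ into images of letters, which we call \emph{blocks}.

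A word or a sequence is \emph{admissible} if any two adjacent letters in it are of
different types and at least one of them is top.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item The morphism $\sigma$ preserves admissibility, and $\zz$ is admissible.
\item Two adjacent letters of $\zz$ lie in the same block if and only if one of
them has level $0$.
\item If $xcy$ is a three-letter factor of $\zz$, then either $x$ and $y$ are the
same top letter, or $c$ is top and exactly one of $x,y$ has level $0$.
\item No four-letter factor of $\zz$ has the form $xyxy$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The image of a letter $x$ is admissible. Its first and last letters have the
type of $x$, and they are top if $x$ is top. The word $ba$ is admissible.

2. The letters of level $0$ are exactly the centres of the three-letter blocks.

3. If $c$ is not top, use Item~1. If $c$ is an end of a three-letter block, then
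exactly one of its neighbours has level $0$, by Item~2. Otherwise $c$ is a whole
block, so it is the image of a non-top letter. Both neighbours of that letter are
the same top letter, and $x$ and $y$ are equal to it.

4. By Item~3, both $x$ and $y$ would be top. By Item~2, the two middle letters
would be whole blocks, hence images of two adjacent non-top letters. This
contradicts Item~1.
\end{proof}

Next we introduce the lengths that we need. Put $\ell_n=|\sigma^n(a)|$ for
$n\geq0$ and $\ell_n=1$ for $n<0$. For $n\geq0$, the image under $\sigma^n$ of a
letter of level $j$ has length $\ell_{n-d+j}$, and so
$\ell_{n+1}=2\ell_n+\ell_{n-d}$. For $n\in\mathbb Z$, define
$$p_n=\ell_{n+1}-\ell_n\qquad\text{and}\qquad s_n=p_n+p_{n-d}+p_{n-2d}+\cdots.$$
Then $p_n=s_n=0$ for $n<0$, and
\begin{equation}\label{eq:rec}
p_0=2,\qquad p_n=\ell_n+\ell_{n-d},\qquad p_{n+1}=2p_n+p_{n-d}\qquad(n\geq0).
\end{equation}
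Summing the middle equality over the non-negative indices $n,n-d,\dots$ gives, for
$n\geq0$,
\begin{equation}\label{eq:e}
s_n-1=\ell_n+2e_n,\qquad\text{where }\ e_n=\sum_{1\leq k\leq n/d}\ell_{n-kd}.
\end{equation}

\begin{lemma}\label{lem:mismatch}
Let $\xx$ and $\yy$ be admissible one-sided sequences whose first letters have the
same type and levels $i<j$.
\begin{enumerate}
\item The longest common prefix of $\sigma(\xx)$ and $\sigma(\yy)$ has length at
most $1$.
\item If $i=0$, then the longest common prefix of $\sigma^n(\xx)$ and
$\sigma^n(\yy)$ has length $e_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i<d-1$, the images start with distinct letters of the same type, and the lower
level is $i+1$. If $i=d-1$, then, up to the exchange of types,
$\xx=a_{d-1}b\cdots$ and $\yy=a\cdots$. The images are $ab\cdots$ and
$ab_0\cdots$. They share one top letter, followed by distinct letters of the same
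type, and the lower level is $0$. This proves Item~1.

Starting from $i=0$ and iterating, we see that a top letter is appended to the
image of the previous common prefix exactly in steps $d,2d,3d,\dots$ After step
$n$, the letter appended in step $kd$ has grown to a word of length $\ell_{n-kd}$.
\end{proof}

As $\sigma$ commutes with reversal, the lemma applies to the sequences obtained by
reading $\zz$ from any position, in either direction.

\section{Runs in $\pi(\uu_{2d+1})$ and their periods}\label{sec:runs}

Let $R$ be a run of period $p$ in $\zz$, and let $r$ be a factor of $R$ of length
$p$. The number $|\sigma(r)|$ does not depend on the choice of $r$, and it is a
period of the image of $R$ in $\sigma(\zz)=\zz$. The run of period $|\sigma(r)|$
containing this image is the \emph{successor} of $R$. We call $R$ \emph{long} if
$p$ is even and $|R|\geq2p-1$.

\begin{lemma}\label{lem:descent}
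Every long run $R$ of period $p>2$ is the successor of a long run of smaller
period.
\end{lemma}

\begin{proof}
Since $|R|\geq p+2$, some two-letter word $xy$ has two occurrences in $R$ at
distance $p$. By Lemma~\ref{lem:local}, Item~2, both have a block boundary at the
same place: after $y$ if $x$ has level $0$, before $x$ if $y$ has level $0$, and
between $x$ and $y$ otherwise. The $p$ letters between these two boundaries form
the image of an occurrence of some word $r$. All blocks have odd length, so $|r|$
is even. In particular, $r$ contains a top letter, and $|r|<p$. Let $R'$ be the
run of period $|r|$ containing this occurrence of $r$. Its successor is $R$.

Suppose that $R'$ is not long. Then it reads $wtw$ with $|wt|=|r|$ and $|t|\geq2$,
where $w$ may be empty. The word $t$ contains a top letter, so $|\sigma(t)|\geq4$.
The two copies of $w$ are followed by distinct letters of the same type, and they
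are also preceded by such letters. By Lemma~\ref{lem:mismatch}, Item~1,
$$|R|\leq|\sigma(wtw)|+2=2p-|\sigma(t)|+2\leq2p-2,$$
a contradiction.
\end{proof}

\begin{proposition}\label{prop:runs}
For every long run $R$ of period $p$, there is $n\geq0$ such that
$$p\geq p_n\qquad\text{and}\qquad|R|=p+s_n-1.$$
Conversely, for every $n\geq0$, there is a run of period $p_n$ and length
$p_n+s_n-1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:descent}, $R$ is the $n$-th successor of a long run of period
$2$, for some $n\geq0$. By Lemma~\ref{lem:local}, Item~4, that run has exactly
three letters. It therefore reads $cxc$ and lies in a factor $y\,cxc\,y'$ with
$y\neq x\neq y'$. By Item~3 of the same lemma, $c$ is top and each of the pairs
$\{y,x\}$ and $\{x,y'\}$ contains a letter of level $0$. Hence
$$p=|\sigma^n(cx)|\geq\ell_n+\ell_{n-d}=p_n.$$
Apply Lemma~\ref{lem:mismatch}, Item~2, to the sequences read to the right of the
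two letters $c$, and then to those read to their left. It shows that $R$ extends
$\sigma^n(cxc)$ by exactly $e_n$ letters on each side. By~\eqref{eq:e},
$|R|=p+\ell_n+2e_n=p+s_n-1$.

For the converse, take the $n$-th successor of a run $ab_0a$.
\end{proof}

\section{Richness of $\pi(\uu_{2d+1})$}\label{sec:rich}

\begin{proposition}\label{prop:rich}
The sequence $\vv$ is rich.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:sum}
p_n=2+s_{n-1}+s_{n-2}+\dots+s_{n-2d}\qquad(n\geq0).
\end{equation}
Indeed, this holds for $n=0$, and from $n$ to $n+1$ both sides increase by
$p_n+p_{n-d}=s_n-s_{n-2d}$.

Consider the underlined letter in the prefix
$\sigma^2(a)=a\,b_0\,\underline a\,b_1\,a\,b_0\,a$ of $\vv$. Apply
Lemma~\ref{lem:mismatch}, Item~2, to the two sequences read in $\zz$ outwards from
it, which start with $b_0$ and $b_1$. It shows that $\sigma^k(\underline a)$
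extends by $e_k$ letters on each side to a palindrome $W_k$, of length $s_k-1$
by~\eqref{eq:e}. Since $e_k\leq\ell_0+\dots+\ell_{k-1}<\ell_k$, this palindrome
lies within the prefix $\sigma^{k+2}(a)$.

For $n\geq2d$, the prefix $\sigma^{n+1}(a)$ thus contains the palindromes
$$\sigma^{n+1}(a),\quad\sigma^n(a),\quad W_{n-1},\quad W_{n-2},\quad\dots,\quad W_{n-2d}.$$
The central letter of $W_k$ is that of $\sigma^k(a)$, so by~\eqref{eq:cycle} these
$2d+2$ palindromes have pairwise distinct central letters. A palindrome of odd
length $m$ contains $(m+1)/2$ palindromes with the same centre.
By~\eqref{eq:sum}, the number of distinct non-empty palindromes in
$\sigma^{n+1}(a)$ is therefore at least
$$\frac{\ell_{n+1}+1}2+\frac{\ell_n+1}2+\frac{s_{n-1}+\dots+s_{n-2d}}2
=\frac{\ell_{n+1}+\ell_n+p_n}2=\ell_{n+1}.$$
Hence $\vv$ has arbitrarily long rich prefixes, and Theorem~\ref{thm:rich} shows
that all its factors are rich.
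\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:runs} reduces the critical exponent of $\vv$ to the ratios
$(s_n-1)/p_n$. We show that they never exceed their limit, because any excess
would triple at each step.

\begin{lemma}\label{lem:ineq}
We have
$\displaystyle\sup_{n\geq0}\frac{s_n-1}{p_n}
=\lim_{n\to\infty}\frac{s_n-1}{p_n}=\frac1{3-\Lambda}$.
\end{lemma}

\begin{proof}
Put $\delta_n=p_{n+1}-\Lambda p_n$, so that $\delta_{-1}=2$ and $\delta_n=0$ for
$n<-1$. For $n\geq0$, the recurrence~\eqref{eq:rec}, the equality
$\Lambda-2=\Lambda^{-d}$ and telescoping give
$$\delta_n=p_{n-d}-\Lambda^{-d}p_n=-\sum_{j=1}^d\Lambda^{-j}\,\delta_{n-d-1+j}.$$
Here $\sum_{j=1}^d\Lambda^{-j}=\frac{3-\Lambda}{\Lambda-1}<3-\Lambda<1$. By
induction,
\begin{equation}\label{eq:delta}
|\delta_n|\leq2(3-\Lambda)\qquad(n\geq0).
\end{equation}
As $p_n\to\infty$, it follows that $p_{n+1}/p_n\to\Lambda$. The bound
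$p_{n-j}\leq2^{-j}p_n$ allows us to pass to the limit term by term, and we get
$$\lim_{n\to\infty}\frac{s_n-1}{p_n}=\sum_{k\geq0}\Lambda^{-kd}=\frac1{3-\Lambda}.$$

It remains to show that $t_n=(3-\Lambda)(s_n-1)-p_n$ is never positive. The
inequality $p_{j+1}\geq2p_j+p_{j-d}$ holds for all $j\in\mathbb Z$. Summing it
over $j=n,n-d,n-2d,\dots$ yields $s_{n+1}\geq2s_n+s_{n-d}=3s_n-p_n$. Together
with~\eqref{eq:delta}, this gives
$$t_{n+1}\geq(3-\Lambda)(3s_n-p_n-1)-p_{n+1}
=3t_n+2(3-\Lambda)-\delta_n\geq3t_n\qquad(n\geq0).$$
On the other hand, $p_{n+1}\leq3p_n$. So if $t_m>0$ for some $m\geq0$, then
$t_n/p_n\geq t_m/p_m>0$ for all $n\geq m$. This is impossible, since the limit
above says that $t_n/p_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequence $\pi(\uu)=\vv$ is rich by Proposition~\ref{prop:rich}. Put
$\theta=1+\frac1{3-\Lambda}$ and note that $\theta>2$. Since the types alternate,
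a factor of $\vv$ of exponent greater than $2$ has an even least period, so it
lies in a long run of that period. Proposition~\ref{prop:runs} and
Lemma~\ref{lem:ineq} now give $E(\vv)=\theta$.

The remaining equality $E^*(\uu)=\theta$ is known from~\cite{DKP}. We deduce it
from the above by the frequency argument of~\cite{DOO}. The morphism $\varphi$ is
primitive, as every letter image contains $0$ and $\varphi^{2d}(0)$ contains all
letters. By Theorem~\ref{thm:freq},
\begin{equation}\label{eq:freq}
|\pi(w)|/|w|\ \text{ has a positive limit as $|w|\to\infty$ over the factors $w$ of $\uu$.}
\end{equation}

Let $w$ be a factor of $\uu$, and let $r$ be a prefix of $w$ such that $|r|$ is a
period of $w$. Then $\pi(w)$ has period $|\pi(r)|$, so
$|\pi(w)|\leq\theta\,|\pi(r)|$. In particular, $|w|\to\infty$ forces
$|r|\to\infty$, and~\eqref{eq:freq} gives $E^*(\uu)\leq\theta$.

Conversely, for large $n$, take a factor of $\vv$ of period $p_n$ and length
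$p_n+s_n-1$. Delete the letters before its first $a$ and after its last $a$. By
Lemma~\ref{lem:pi}, only boundedly many letters are deleted, and what remains is
$\pi(w)a$ for a factor $w$ of $\uu$. The initial $a$ reappears $p_n$ positions
later, so $w=rw'$ with $|\pi(r)|=p_n$, and $\pi(w')a$ is a prefix of $\pi(w)a$. By
Lemma~\ref{lem:pi} again, $w'$ is a prefix of $w$, that is, $w$ has period $|r|$.
Lemma~\ref{lem:ineq} and~\eqref{eq:freq} show that $|w|/|r|\to\theta$ as
$n\to\infty$. Hence $E^*(\uu)\geq\theta$.
\end{proof}

\section{Comments on the weighted morphism}\label{sec:comments}

Theorem~\ref{thm:DP} is proved in~\cite{DP} with a different morphism, called
weighted there, which we denote by $\rho$. It sends the letters to palindromes
over pairwise disjoint alphabets and uses all $d+2^d$ letters. The passage from
$\uu$ to $\rho(\uu)$ in~\cite[Section~5]{DP} is elementary, and the work lies in
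two properties of $\uu$. Both follow from our results.

The first is the richness of $\uu$. By~\cite{GJWZ}, a sequence is rich if and only
if each factor that contains a palindrome exactly twice, as a prefix and as a
suffix, is itself a palindrome. This condition passes from $\vv$ to $\uu$. Indeed,
by Lemma~\ref{lem:pi}, the occurrences of $w$ in $\uu$ correspond to those of
$\pi(w)a$ in $\vv$, and $w$ is a palindrome exactly when $\pi(w)a$ is.

The second is the inequality $|\rho(w)|\leq\theta\,|\rho(r)|$ for every factor $w$
of $\uu$ with a prefix $r$ and period $|r|$, to which~\cite[Section~6]{DP} is
devoted. Since $|\rho(i)|=\max\{1,2^{i-d}\}=|\pi(i)|/2$, it is the inequality
$|\pi(w)|\leq\theta\,|\pi(r)|$ obtained above.

It is conjectured in~\cite{DP} that $\RT(\C_{d+1})=E^*(\uu_{2d+1})$ for all
$d\geq1$. We do not prove this: Theorem~\ref{thm:main} reaches the conjectured
exponent with twice the conjectured number of letters.

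\begin{thebibliography}{99}

\bibitem{CMP} J. D. Currie, L. Mol, J. Peltom\"aki, The repetition threshold for
ternary rich words, Electron. J. Combin. 32(2) (2025), \#P2.55.

\bibitem{CMR} J. D. Currie, L. Mol, N. Rampersad, The repetition threshold for
binary rich words, Discrete Math. Theoret. Comput. Sci. 22(1) (2020), \#6.

\bibitem{DJP} X. Droubay, J. Justin, G. Pirillo, Episturmian words and some
constructions of de Luca and Rauzy, Theoret. Comput. Sci. 255 (2001), 539--553.

\bibitem{DKP} L. Dvo\v r\'akov\'a, K. Klouda, E. Pelantov\'a, The asymptotic
repetition threshold of sequences rich in palindromes, European J. Combin. 126
(2025), 104124.

\bibitem{DMP} L. Dvo\v r\'akov\'a, L. Mol, E. Pelantov\'a, An automated approach
to structure theorems for minimally repetitive rich words, preprint, 2026,
arXiv:2611.13676.

\bibitem{DOO} L. Dvo\v r\'akov\'a, P. Ochem, D. Opo\v censk\'a, Critical exponent
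of binary words with few distinct palindromes, Electron. J. Combin. 31(2) (2024),
\#P2.29.

\bibitem{DPsym} L. Dvo\v r\'akov\'a, E. Pelantov\'a, Symmetries of rich sequences
with minimum critical exponent, in: Combinatorics on Words, WORDS 2025, Lecture
Notes in Computer Science 15729, Springer, 2025.

\bibitem{DP} L. Dvo\v r\'akov\'a, E. Pelantov\'a, The limit of repetition
thresholds of rich sequences, Electron. J. Combin. 33(2) (2026), \#P2.15;
arXiv:2509.06104.

\bibitem{GJWZ} A. Glen, J. Justin, S. Widmer, L. Q. Zamboni, Palindromic richness,
European J. Combin. 30 (2009), 510--531.

\bibitem{Kl} K. Klouda, Bispecial factors in circular non-pushy D0L languages,
Theoret. Comput. Sci. 445 (2012), 63--74.

\bibitem{Kr} D. Krieger, On critical exponents in fixed points of non-erasing
morphisms, Theoret. Comput. Sci. 376 (2007), 70--88.

\bibitem{PS} E. Pelantov\'a, \v S. Starosta, Languages invariant under more
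symmetries: overlapping factors versus palindromic richness, Discrete Math. 313
(2013), 2432--2445.

\bibitem{Q} M. Queff\'elec, Substitution Dynamical Systems -- Spectral Analysis,
Lecture Notes in Mathematics 1294, Springer, 1987.

\end{thebibliography}
\end{document}
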